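\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}_{N,\beta}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\emp}{\mathrm{emp}_N}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
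\newcommand{\se}{\mathsf{e}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ep}{\epsilon}

\title{Exact concentration rates around the thermal equilibrium measure of Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bounded Lipschitz distance between the empirical measure of a Coulomb gas in dimension $d\ge2$ and the thermal equilibrium measure, at inverse temperature $\beta\gg1/N$. Known concentration inequalities bound the probability that this distance exceeds $k$ times its natural scale, with unspecified constants in the exponent. We find the exact exponential rate of this probability, for every $k$ and throughout the temperature range. In the intermediate regime $1/N\ll\beta\ll N^{2/d-1}$, the rate combines a random matching cost with a Dirichlet energy, and it identifies the value at which the distance concentrates. In the plane this value has order $\sqrt{\log(1/\beta)/N}$, rather than $N^{-1/2}$. At lower temperatures the rate is given by a cell problem. The main tool is a splitting of Lipschitz test functions into a coarse part, which sees the electric field, and a fine part, which sees the local arrangement of the particles.
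\end{abstract}

\section{Introduction}

\subsection{Introduction to Coulomb gases}

Let $d\ge2$. Let $g(x)=-\frac1{2\pi}\log|x|$ if $d=2$ and $g(x)=c_d|x|^{2-d}$ if $d\ge3$, normalized by $-\Delta g=\delta_0$. The Coulomb gas in the potential $V$ is the random configuration $X_N=(x_1,\dots,x_N)$ with law
\[
d\PP=\frac{e^{-\beta\mathcal H_N}}{Z_{N,\beta}}\,dX_N,\qquad
\mathcal H_N=\frac12\sum_{i\ne j}g(x_i-x_j)+N\sum_iV(x_i).
\]
The inverse temperature $\beta$ may depend on $N$, and we put $\theta=N\beta$. Write $\cE(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)$. The equilibrium measure $\mu_V$ and the thermal equilibrium measure $\mu_\beta$ are the probability measures minimizing, respectively,
\[
\mathcal I_V(\mu)=\frac12\cE(\mu)+\int V\,d\mu
\qquad\text{and}\qquad
\mathcal I_V(\mu)+\frac1\theta\int\mu\log\mu .
\]
Let $\cF=\{f:|f|\le1,\ |\nabla f|\le1\}$ and $\emp=\frac1N\sum_i\delta_{x_i}$. We are interested in
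\[
D_N=\|\emp-\mu_\beta\|_{BL}=\sup_{f\in\cF}\int f\,d(\emp-\mu_\beta).
\]
The main theorem of Padilla-Garza \cite{PG} states that, if $\theta\to\infty$ and some further conditions hold, there are constants $c_1,c_2,c_3>0$ with
\begin{equation}\label{PG}
\PP\big(D_N>kN^{-1/d}\big)\le\exp\Big(-N^{2-2/d}\beta\,\big(c_1(k-c_2)_+^2-c_3\big)\Big).
\end{equation}
Our purpose is to replace this inequality by an asymptotic equality.

\section{Statement of main results}

Our first hypothesis on the potential is the following.
\begin{itemize}
\item[(H1)] $V\in C^2(\R^d)$, and $\liminf_{|x|\to\infty}V(x)/\log|x|$ is positive if $d\ge3$ and larger than $\frac1{2\pi}$ if $d=2$.
\end{itemize}
It implies that, for a suitable constant $c_V$, the function $\zeta=g*\mu_V+V-c_V$ is nonnegative and locally $C^{1,1}$, that $\Sigma=\{\zeta=0\}$ is compact, and that $\mu_V=\Delta V\,\one_\Sigma$ (see \cite{S}). The second hypothesis is a nondegeneracy condition.
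\begin{itemize}
\item[(H2)] $\Sigma$ is the closure of an open set with Lipschitz boundary, and $\Delta V>0$ a.e.\ on $\Sigma$.
\end{itemize}
We denote by $\Omega$ the set of interior points of $\Sigma$ where $\Delta V>0$. On the temperature we only assume
\[
\theta\to\infty,\qquad b_N:=\beta N^{1-2/d}\to b\in[0,\infty].
\]
The second condition always holds along a subsequence. The scale of $D_N$ and the speed of its deviations will be
\[
a_N=\begin{cases}\sqrt{\log(1/\beta)/N}&\text{if }d=2\text{ and }b=0,\\ N^{-1/d}&\text{otherwise,}\end{cases}
\qquad s_N=N^2\beta a_N^2 .
\]
Two definitions are needed for the rate.

\begin{definition}
For a Lipschitz function $f$, let $\cD(f)$ be the infimum of $\int_{\R^d}|\nabla u|^2$ over Lipschitz functions $u$ that equal $f$ near $\Sigma$ and are constant outside a compact set. Let $\cD^*=\sup_{f\in\cF}\cD(f)$.
\end{definition}

\begin{definition}
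For a cube $Q$ and $|p|\le1$, let $\cA(Q,p)$ be the set of Lipschitz functions $\varphi$ that vanish outside $Q$ and satisfy $|p+\nabla\varphi|\le1$. For $n\ge2$, let $\alpha_n=n^{-1/d}$ if $d\ge3$ and $\alpha_n=\sqrt{\log n/n}$ if $d=2$. With $\Pi$ a Poisson process of intensity $n$ on $Q_0=[-\frac12,\frac12]^d$, set
\[
h_n(p)=\frac1{\alpha_n}\,\E\sup_{\varphi\in\cA(Q_0,p)}\int\varphi\,d\Big(\frac\Pi n-dx\Big).
\]
\end{definition}

The functions $h_n$ are concave, even, uniformly bounded and equicontinuous (Lemma~\ref{hn}). If $d\ge3$ they converge uniformly, and we call the limit $h$. If $d=2$ and $b=0$, we put $n_N=\beta^{-1}/\log(1/\beta)$ and work along any subsequence on which $h_{n_N}$ converges uniformly to a function $h$.

\begin{theorem}\label{T1}
Assume \emph{(H1)}, \emph{(H2)} and $b=0$. Let
\[
H(f)=\int\mu_V^{1-1/d}\,h(\nabla f),\qquad k^*=h(0)\int\mu_V^{1-1/d}>0,
\]
and, with the convention $0/0=0$,
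\begin{equation}\label{I0}
I_0(k)=\inf_{f\in\cF}\frac{(k-H(f))_+^2}{2\,\cD(f)} .
\end{equation}
Then
\begin{align}
\lim_{N\to\infty}\frac1{s_N}\log\PP(D_N\ge ka_N)&=-I_0(k)&&\text{for every }k\ge0,\label{upper}\\
\lim_{N\to\infty}\frac1{s_N}\log\PP(D_N\le ka_N)&=-\infty&&\text{for every }k<k^*.\label{lower}
\end{align}
The function $I_0$ is continuous, vanishes on $[0,k^*]$, is strictly increasing on $[k^*,\infty)$, and satisfies
\[
\frac{(k-k^*)_+^2}{2\cD^*}\le I_0(k)\le\frac{k^2}{2\cD^*}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume \emph{(H1)}, \emph{(H2)} and $b\in(0,\infty]$. There is a continuous nondecreasing function $I_b$, depending only on $d$, $V$ and $b$, such that
\[
\lim_{N\to\infty}\frac1{s_N}\log\PP(D_N\ge ka_N)=-I_b(k)\qquad\text{for every }k\ge0.
\]
It is given by $I_b(k)=\Phi(k)-\Phi(0)$, where $\Phi$ is the variational problem \eqref{Phi}, and it satisfies
\[
\frac{(k-1)_+^2}{2\cD^*}-C\le I_b(k)\le\frac{k^2}{2\cD^*}.
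\]
\end{theorem}

\begin{remark}
We do not prove that $h_n$ converges when $d=2$. Without passing to a subsequence, \eqref{upper} says that $s_N^{-1}\log\PP(D_N\ge ka_N)+I^N(k)\to0$, where $I^N$ is \eqref{I0} with $h_{n_N}$ in place of $h$. For $b>0$ we do not prove that $D_N/a_N$ converges.
\end{remark}

\begin{remark}
The proofs of \eqref{lower} and of the upper bound in \eqref{upper} use only (H1).
\end{remark}

\section{Applications and motivation}

Formula \eqref{I0} has a simple reading. A coarse test function $f$ can be decorated with small oscillations that follow the particles. These add $a_NH(f)$ to $\int f\,d(\emp-\mu_\beta)$ at no cost, and they add less where $f$ is steep. The remaining amount $a_N(k-H(f))$ must come from a displacement of charge inside the conductor $\Sigma$. The cheapest such displacement costs $s_N(k-H(f))^2/(2\cD(f))$.

The following statements are immediate from the theorems and Proposition~\ref{cell}.

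\begin{corollary}\label{cor}
Assume \emph{(H1)} and \emph{(H2)}.
\begin{itemize}
\item[a)] If $d\ge3$ and $b=0$, then $N^{1/d}D_N\to k^*$ in probability. Here $h(0)$ is the limit of $n^{1/d}$ times the expected Wasserstein distance $W_1$ between $n$ independent uniform points of $Q_0$ and Lebesgue measure. For each fixed $k$, \eqref{PG} holds with $c_1=1/(2\cD^*)$, $c_2=k^*$ and $c_3=o(1)$.
\item[b)] If $d=2$ and $\beta\to0$, then $D_N$ is of order $\sqrt{\log(1/\beta)/N}$ with probability tending to one. In particular $\PP(D_N\le kN^{-1/2})\to0$ for every $k$.
\item[c)] In every regime $I_b(k)\sim k^2/(2\cD^*)$ as $k\to\infty$. Hence \eqref{PG} cannot hold with $c_1>1/(2\cD^*)$.
\end{itemize}
\end{corollary}

Part b) shows that the planar case of \eqref{PG} needs a correction when $\beta\to0$; an example is $V=|x|^2$ and $\beta=N^{-1/2}$. The reason is that the logarithm of the next order partition function grows like $\theta\log\theta$, and not like $\theta\log N$ as used in \cite{PG} (see \eqref{K} below).

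\section{Comparison with the literature}

Concentration of $\emp$ around $\mu_V$ in the bounded Lipschitz and Wasserstein distances is due to Chafa\"i, Hardy and Ma\"ida \cite{CHM}, following \cite{RS}. It was extended to manifolds in \cite{GZ1}, to $\mu_\beta$ in \cite{PG}, and to Riesz-type kernels in \cite{GZPG}. Bounds that carry the factor $\log(1/\beta)$ in the plane appear in \cite{AS1,S}. All of these are one-sided, and they locate the threshold only up to a constant. The known large deviation principles concern other scales. That of \cite{GZ2} describes deviations of order one. That of Lebl\'e and Serfaty \cite{LS} describes the microscopic empirical field, which does not record a displacement of charge of size $N^{-1/d}$ and so does not determine $D_N/a_N$. To our knowledge, the rate at the scale $a_N$ was not known in any regime.

For independent points, the scale $\alpha_n$ in the plane is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The limiting constant for $d\ge3$ goes back to Dobri\'c and Yukich \cite{DY}; see also \cite{BB,GT}, and \cite{HW} for the role of boundary conditions. Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT} recently proved the existence of the constant for bipartite matching on the two-dimensional torus. We expect their method to give the convergence of $h_n$ for $d=2$.

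Several of our tools are borrowed. The smoothing in Lemma~\ref{noise} follows \cite{AST,BL}, and cell problems with affine boundary data are standard in homogenization \cite{DM}. The decomposition of $g$ into balls is due to Fefferman and de la Llave \cite{FL}. Bounds related to Lemma~\ref{short}, also based on separating short and long ranges, are proved in \cite{DGR,WZ}. The tiles of Section~\ref{lowT} are modelled on the Neumann energies and the screening procedure of \cite{RS,LS,AS1}.

Below, $C$ and $c$ are positive constants independent of $N$. We write $o_\ep(1)$ for a quantity whose limit superior in absolute value, as $N\to\infty$, tends to $0$ with $\ep$. Measures are identified with their densities, $|\lambda|$ is the total mass of $\lambda$, and $\Ent$ is relative entropy. Cubes have sides parallel to the axes, and $S$ is a fixed cube containing $\Sigma$ in its interior. Finally, $\rho$ is a smooth radial probability density supported in $B(0,\frac12)$, and $\rho_t=t^{-d}\rho(\cdot/t)$.

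\section{Preliminaries}

\subsection{Approximating continuous measures by random atomic measures}

For a finite measure $\lambda$, let $\sigma_n^\lambda=\Pi/n-\lambda$, where $\Pi$ is a Poisson process of intensity $n\lambda$. We use the following inequality of Wu \cite[Proposition 3.1]{Wu}. Suppose that adding a point at $x$ changes a functional $G$ of $\Pi$ by at most $\omega(x)/n$, where $\omega\le A$ and $\int\omega^2d\lambda\le v$. Then
\begin{equation}\label{wu}
\mathbf P(|G-\E G|>r)\le2\exp\Big(-\frac{nr}{2A}\log\Big(1+\frac{Ar}v\Big)\Big).
\end{equation}
The Poincar\'e inequality for Poisson processes also gives $\operatorname{Var}G\le v/n$.

\begin{lemma}\label{noise}
\begin{itemize}
\item[a)] Let $L$ be a linear map into bounded functions, with $|L\varphi|\le B\|\varphi\|$ for a Hilbert seminorm $\|\cdot\|$. Then
\[
\E\sup_{\|\varphi\|\le1}\Big|\int L\varphi\,d\sigma^\lambda_n\Big|\le B\sqrt{|\lambda|/n}.
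\]
\item[b)] For $0<\eta\le1$,
\[
\E\sup\Big\{\Big|\int\varphi\,d\sigma_n^\lambda\Big|:|\nabla\varphi|\le2,\ \|\varphi\|_{H^1}\le A\Big\}\le\alpha_n\big(C\eta|\lambda|+C_\eta A|\lambda|^{1/2}\big).
\]
In particular, if $\lambda$ is carried by a unit cube and has bounded mass, then
\begin{equation}\label{small}
\E\sup_{f\in\cF}\Big|\int f\,d\sigma_n^\lambda\Big|\le C\alpha_n|\lambda|^{1/2}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
a) Represent $\varphi\mapsto L\varphi(x)$ by a vector $e_x$ of norm at most $B$. The supremum is $\|\int e_x\,d\sigma_n^\lambda(x)\|$, whose second moment is $n^{-1}\int\|e_x\|^2d\lambda$.

b) Let $t=\eta n^{-1/d}$. Replacing $\varphi$ by $\varphi*\rho_t$ costs at most $Ct|\lambda|$ in expectation. By Plancherel's theorem, $|\varphi*\rho_t|\le C_\eta\alpha_n\sqrt n\,\|\varphi\|_{H^1}$, so a) applies. For \eqref{small}, multiply $f$ by a cutoff.
\end{proof}

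\begin{lemma}\label{hn}
The functions $h_n$ are nonnegative, concave, even, uniformly bounded and equicontinuous on the closed unit ball. If $n'\ge n$ and $r=(n/n')^{1/d}$, then
\begin{equation}\label{super}
\alpha_{n'}h_{n'}\ge(1-r)^d\,r\,\alpha_nh_n .
\end{equation}
For $d\ge3$, $h_n$ converges uniformly to $h=\sup_nh_n$.
\end{lemma}

\begin{proof}
The constraint is convex in $(p,\varphi)$, allows $\varphi=0$, and is symmetric under $x\mapsto-x$. This gives the first three properties. If $\varphi\in\cA(Q,p)$, then $\int\nabla\varphi=0$, so
\begin{equation}\label{slack}
\fint_Q|\nabla\varphi|^2\le1-|p|^2 .
\end{equation}
Lemma~\ref{noise} therefore gives $h_n(p)\le C\eta+C_\eta\sqrt{1-|p|^2}$. Together with concavity, this yields boundedness and equicontinuity. For \eqref{super}, place $\lfloor1/r\rfloor^d$ disjoint cubes of side $r$ in $Q_0$ and add up the optimal test functions. If $d\ge3$, \eqref{super} gives $\liminf_{n'}h_{n'}\ge h_n$.
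\end{proof}

The next proposition shows that, after subtracting $h$ at the mean slope, the boundary condition in $h_n$ can be dropped. It is proved in Appendix 1.

\begin{proposition}\label{cell}
Let $n\to\infty$, with $\log n\sim\log n_N$ if $d=2$. Fix $M$. The following hold uniformly over constants $m\in[0,M]$, densities $0\le\lambda\le M$ on $Q_0$, and $|p|\le1$.
\begin{itemize}
\item[a)] If $d\ge3$ or $n\ll n_N$, then
\[
\E\sup_{|\nabla f|\le1}\Big[\frac1{\alpha_n}\int\Big(f-\int_{Q_0}f\Big)d\sigma_n^\lambda-m^{1-1/d}h\Big(\int_{Q_0}\nabla f\Big)\Big]\le C\|\lambda-m\|_{L^1}^{1/2}+o(1).
\]
\item[b)] If $d\ge3$ or $n\gg n_N$, then
\[
\frac1{\alpha_n}\E\sup_{\varphi\in\cA(Q_0,p)}\int\varphi\,d\sigma_n^\lambda\ge m^{1-1/d}h(p)-C\|\lambda-m\|_{L^1}^{1/2}-o(1).
\]
\end{itemize}
Moreover $h(0)>0$, and for $d\ge3$ it is the matching constant of Corollary~\ref{cor}.
\end{proposition}

We record two deterministic facts.

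\begin{lemma}\label{flat}
Let $f$ be $1$-Lipschitz and $0<\ep<1/10$. For a cube $Q_j$ of side $\delta$, let $p_j=\fint_{Q_j}\nabla f$ and let $A_j$ be the affine function with slope $p_j$ and the same mean as $f$ on $Q_j$. Call $Q_j$ \emph{flat} if
\[
\fint_{Q_j}|\nabla f-p_j|^2\le\ep^2\quad\text{and}\quad|f-A_j|\le\ep^2\delta\ \text{ on }Q_j .
\]
For all small $\delta$ and every grid of mesh $\delta$, the cubes in a given bounded set that are not flat have total volume at most $\ep$.

Let $0\le\chi_j\le1$ be supported in the points of $Q_j$ at distance at least $3\ep\delta$ from $\partial Q_j$, equal to $1$ at distance at least $4\ep\delta$, with $|\nabla\chi_j|\le C/(\ep\delta)$. If $Q_j$ is flat, $f'$ is $1$-Lipschitz and $|f'-f|\le\ep^2\delta$ on $Q_j$, then
\begin{equation}\label{cut}
\frac{\chi_j(f'-A_j)}{1+C\ep}\in\cA(Q_j,p_j'),\qquad p_j'=\frac{p_j}{1+C\ep}.
\end{equation}
\end{lemma}

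\begin{proof}
The cube averages of $\nabla f$ converge to $\nabla f$ in $L^2_{loc}$, uniformly in the grid. Also, a $2$-Lipschitz function on $Q_0$ with zero mean and small Dirichlet energy is uniformly small. This proves the first claim. For the second,
\[
|p_j+\nabla(\chi_j(f'-A_j))|\le|\chi_j\nabla f'+(1-\chi_j)p_j|+C\ep\le1+C\ep .\qedhere
\]
\end{proof}

\begin{lemma}\label{snake}
Let $\lambda$ be an absolutely continuous finite measure on a cube of side $R$, and let $m_1,\dots,m_B>0$ have sum $|\lambda|$. There is a partition of the cube into sets $A_j$ with $\lambda(A_j)=m_j$ and $\sum_j\diam A_j\le CRB^{1-1/d}$.
\end{lemma}

\begin{proof}
Divide the cube into $\lceil B^{1/d}\rceil^d$ equal subcubes, ordered so that consecutive ones are adjacent. Sweep through them in this order, cutting each time the next prescribed mass has been collected. If $A_j$ meets $k_j$ subcubes, then $\diam A_j\le Ck_jRB^{-1/d}$, and $\sum_jk_j\le CB$.
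\end{proof}

\subsection{On the energy $\cD$}

We have $\cD(f)=\int_\Sigma|\nabla f|^2+\cD_{\rm ext}(f)$, where $\cD_{\rm ext}(f)$ is the infimum of $\int_{\Sigma^c}|\nabla u|^2$ over the same functions $u$. The functional $\cD_{\rm ext}$ is the square of a continuous seminorm on $H^1(S)$. In particular it is weakly lower semicontinuous.

\begin{lemma}\label{ext}
For every $\ep>0$ there is $j$ with the following property. For each $f\in\cF$ there is a function $u$, constant outside $B(0,j)$ and equal to $f$ within distance $1/j$ of $\Sigma$, such that $u/j\in\cF$ and $\int|\nabla u|^2\le\cD(f)+\ep$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $f_j$ for each $j$, and along a subsequence $f_j\to f$ locally uniformly. Take $u$ admissible for $f$, with $\int_{\Sigma^c}|\nabla u|^2\le\cD_{\rm ext}(f)+\ep/3$. Take an open set $O\supset\Sigma$ on which $u=f$, with $|O\setminus\Sigma|\le\ep/3$, and a cutoff $\chi$ supported in $O$ and equal to $1$ near $\Sigma$. Then $u_j=u+\chi(f_j-f)$ has $|\nabla u_j|\le1+o(1)$ on $O$. By lower semicontinuity,
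\[
\int|\nabla u_j|^2\le\int_\Sigma|\nabla f_j|^2+\cD_{\rm ext}(f)+\tfrac23\ep+o(1)\le\cD(f_j)+\ep
\]
for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{dual}
Under \emph{(H2)}, $\cD(f)^{1/2}=\sup\{\int fq:\ q\in C_c(\Omega),\ \int q=0,\ \cE(q)\le1\}$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of functions with gradient in $L^2(\R^d)$, modulo constants. Each $q\in C_c(\Omega)$ of zero mass is a linear functional of norm $\cE(q)^{1/2}$. Their common kernel consists of the functions that are a.e.\ constant on $\Omega$, or equivalently on $\Sigma$. So the supremum is the least value of $\|\nabla u\|_{L^2}$ among $u$ with $u=f$ a.e.\ on $\Sigma$. Since $\partial\Sigma$ is Lipschitz, a function vanishing on $\Sigma$ is a limit of smooth functions that vanish near $\Sigma$ and are constant near infinity. Hence that least value is $\cD(f)^{1/2}$.
\end{proof}

\subsection{On the thermal equilibrium measure}

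For large $\theta$, the measure $\mu_\beta$ exists, is unique and positive, and $g*\mu_\beta+V+\theta^{-1}\log\mu_\beta$ is constant \cite{AS2}. This gives the splitting formula \cite{AS1}
\begin{equation}\label{split}
d\PP=\frac{e^{-F}}{K}\,d\mu_\beta^{\otimes N},\qquad F=\frac{N\theta}2\iint_{x\ne y}g(x-y)\,d\sigma(x)\,d\sigma(y),
\end{equation}
where $\sigma=\emp-\mu_\beta$ and $K$ is the next order partition function. Estimates like the next ones appear in \cite{AS2}; we give a short proof under (H1).

\begin{lemma}\label{thermal}
For large $\theta$ we have $\mu_\beta\le\|\mu_V\|_\infty e^{-\theta\zeta}$. Moreover $\mu_\beta\to\mu_V$ in $L^1$, and $\|\mu_\beta-\mu_V\|_{BL}=o(\theta^{-1/2})$.
\end{lemma}

\begin{proof}
Write $\mu_\beta=\|\mu_V\|_\infty e^{-\theta(\zeta+v)}$. Then $-\Delta v=\mu_\beta-\mu_V$ and $\nabla v\in L^2$. Where $v<0$ we have $\mu_\beta>\mu_V$, both on $\Sigma$ and off it. Testing with $\phi=\min(1,v_-)$ gives
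\[
\int\phi\,(\mu_\beta-\mu_V)=-\int|\nabla\phi|^2\le0,
\]
so $v\ge0$.

Since $\zeta\ge c\log|x|$ for large $x$, there is a probability measure $\gamma$ proportional to $e^{-\theta_0\zeta}$ for some $\theta_0$. We have $\mathcal I_V(\mu)=\mathcal I_V(\mu_V)+\frac12\cE(\mu-\mu_V)+\int\zeta\,d\mu$. So for $\theta\ge\theta_0$ the minimality of $\mu_\beta$ gives
\[
\frac\theta2\cE(\mu_\beta-\mu_V)+\Ent(\mu_\beta|\gamma)\le\Ent(\mu_V|\gamma).
\]
Thus $\mu_\beta\to\mu_V$ weakly. By lower semicontinuity the entropies converge, and $\theta\cE(\mu_\beta-\mu_V)\to0$. Pinsker's inequality, applied to $\mu_\beta$ and $\mu_V$ relative to their midpoint, gives convergence in $L^1$. Finally, cutting off the test function gives $\|\mu_\beta-\mu_V\|_{BL}\le C\cE(\mu_\beta-\mu_V)^{1/2}+C\mu_\beta(S^c)$, and $\mu_\beta(S^c)\le Ce^{-c\theta}$.
\end{proof}

\section{Proofs}

\subsection{The intermediate regime}

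Here $b=0$. Put
\[
\Lambda=\log(1/b_N),\qquad\ell=\theta^{-1/2}\Lambda^{-1},\qquad\ell'=\theta^{-1/2}\Lambda^{-1/4}.
\]
Note that $s_N=b_NN$ if $d\ge3$, and $s_N=\theta\Lambda$ if $d=2$. Hence
\[
a_N\ll\ell\ll\ell'\ll1,\qquad\log N+\theta^{d/2}=o(s_N),\qquad\ell\alpha_{N\ell^d}\sim\ell'\alpha_{N\ell'^d}\sim a_N .
\]
If $d=2$, we also have $N\ell^2\ll n_N\ll N\ell'^2$, and the three logarithms are equivalent.

Let $\mathbf P_0$ be the law of the Poisson process $\nu$ of intensity $N\mu_\beta$. Under $\mathbf P_0$ we write $\sigma=\nu/N-\mu_\beta$. As laws of configurations, $\mu_\beta^{\otimes N}\le e\sqrt N\,\mathbf P_0$. A sequence of events is called \emph{negligible} if $s_N^{-1}$ times the logarithm of its $\mathbf P_0$-probability tends to $-\infty$.

Define
\[
g_r=\bar c\int_0^r(\one_{B(0,t)}*\one_{B(0,t)})\,t^{1-2d}\,dt .
\]
Its Fourier transform is $|\xi|^{-2}(1-\psi(r\xi))$, where $\psi(\xi)=\bar c\int_{|\xi|}^\infty t\,|\widehat{\one_{B(0,1)}}(te_1)|^2dt$ and $\bar c$ is chosen so that $\psi(0)=1$. Thus $0\le\psi\le1$. The kernel $g^>=g-g_\ell$ is continuous, and by scaling $g^>(0)=g(\ell e_1)+O(\ell^{2-d})$. For $N$-point configurations,
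\begin{equation}\label{Fsplit}
F=F_\ell+\frac{s_N}2T^2-\frac\theta2g^>(0),\qquad
a_N^2T^2=\int\frac{\psi(\ell\xi)}{|\xi|^2}|\hat\sigma(\xi)|^2\frac{d\xi}{(2\pi)^d},
\end{equation}
where $T\ge0$, and $F_r$ is defined like $F$ with $g_r$ in place of $g$.

\begin{lemma}\label{short}
For each fixed $p>0$, $\log\int e^{-pF_\ell}d\mu_\beta^{\otimes N}\le o(s_N)$.
\end{lemma}

\begin{proof}
Let $r_0=N^{-1/d}/\Lambda$. Since $g_{r_0}\ge0$ has integral $Cr_0^2$ and $\mu_\beta$ is bounded, $F_{r_0}\ge-CN\theta r_0^2=-o(s_N)$. It remains to bound the exponential moment under $\mathbf P_0$ of
\[
F_\ell-F_{r_0}=\frac{\bar c\beta}2\int_{r_0}^\ell\int_{\R^d}Y_{z,t}\,dz\;t^{1-2d}dt .
\]
Here $Y_{z,t}=(j-\bar j)^2-j$, with $j=\nu(B(z,t))$ and $\bar j=N\mu_\beta(B(z,t))$.

The variable $Y=Y_{z,t}$ has mean $0$ and variance $2\bar j^2$. Also $Y\ge-2\bar j$: this is clear for $j=0$, and otherwise follows from $Y+2\bar j=(j-1-\bar j)^2+j-1$. Therefore $\log\E e^{-sY}\le Cs^2\bar j^2$ for all $s\ge0$, by Taylor's formula if $s\bar j\le1$ and by the lower bound otherwise.

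For fixed $t$, the balls centered on a translate of $2t\mathbf Z^d$ are disjoint, and the sum of their $\bar j^2$ is at most $CN^2t^d$. Independence and Jensen's inequality over the translate give
\[
\log\E\exp\Big(-s\int Y_{z,t}\,dz\Big)\le Cs^2N^2t^{3d}.
\]
Now apply H\"older's inequality in $t$, with the probability density proportional to $t^{1-d/2}$ on $[r_0,\ell]$. It yields
\[
\log\E e^{-p(F_\ell-F_{r_0})}\le Cp^2\theta^2\Big(\int_{r_0}^\ell t^{1-d/2}dt\Big)^2 .
\]
The right side is $O(\theta^{d/2})$ if $d\le3$, and $O(b_N^2N\Lambda^d)$ if $d\ge4$. Both are $o(s_N)$.
\end{proof}

Fix $q\in C_c(\Omega)$ with $\int q=0$; the choice $q=0$ is allowed. Put
\[
\mu'=\mu_\beta+a_Nq_N,\qquad q_N=\mu_\beta\Big(\frac q{\mu_V}-\int\frac q{\mu_V}\,d\mu_\beta\Big).
\]
For large $N$, $\mu'$ is a probability measure. By Lemma~\ref{thermal}, $q_N\to q$ in $L^1$ and $\cE(q_N)\to\cE(q)$.

\begin{lemma}\label{trial}
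There are $N$ independent points, whose laws have average $\mu'$, such that their symmetrized joint law $\QQ$ satisfies $\QQ\le e^{o(s_N)}\mu'^{\otimes N}$ and
\[
\E_\QQ F+\Ent(\QQ|\mu_\beta^{\otimes N})\le\frac{s_N}2\cE(q)-\frac\theta2g^>(0)+o(s_N).
\]
\end{lemma}

\begin{proof}
If the points have laws $\mu_i$, then $\E_\QQ F=\frac{s_N}2\cE(q_N)-\frac\beta2\sum_i\cE(\mu_i)$. The first property of $\QQ$ implies
\[
\Ent(\QQ|\mu_\beta^{\otimes N})\le o(s_N)+N\Ent(\mu'|\mu_\beta)\le o(s_N)+CNa_N^2=o(s_N).
\]
If $d\ge3$, take $\mu_i=\mu'$, and use $\cE(\mu')\ge0$ and $\theta g^>(0)\le C\theta\ell^{2-d}=o(s_N)$.

Let $d=2$ and $B=\lceil\theta/\Lambda\rceil$. Write $N=\sum_{j\le B}N_j$ with $N_j\in\{\lfloor N/B\rfloor,\lceil N/B\rceil\}$. The map $\Theta(x)=(\arctan x^1,\arctan x^2)$ sends the plane to a square, and
\[
|x-y|\le(1+|x|)(1+|y|)\,|\Theta x-\Theta y|.
\]
Lemma~\ref{snake} gives a partition of the plane into sets $A_j$ with $N\mu'(A_j)=N_j$ and $\sum_j\diam\Theta(A_j)\le C\sqrt B$. Draw $N_j$ points from the normalized restriction of $\mu'$ to each $A_j$. Then $\QQ$ is $\mu'^{\otimes N}$ conditioned on an event of probability at least $\prod_j(e\sqrt{N_j})^{-1}=e^{-o(s_N)}$. By Jensen's inequality and the boundedness of $\int\log(1+|x|)\,d\mu'$,
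\[
\frac1N\sum_i\cE(\mu_i)\ge-\frac1{2\pi}\log\Big(\sum_j\frac{N_j}N\diam\Theta(A_j)\Big)-C\ge\frac{\log B}{4\pi}-C .
\]
The right side is at least $g^>(0)-C\log\Lambda$, and $\theta\log\Lambda=o(s_N)$.
\end{proof}

Lemma~\ref{short} and \eqref{Fsplit} bound $K$ from above. Lemma~\ref{trial} with $q=0$ and the Gibbs variational principle bound it from below. Together they give
\begin{equation}\label{K}
\log K=\frac\theta2g^>(0)+o(s_N).
\end{equation}
By the Cauchy--Schwarz inequality, for any events $\mathcal B_N$,
\begin{equation}\label{compare}
\PP(\mathcal B_N)\le e^{o(s_N)}\,\mathbf P_0(\mathcal B_N)^{1/2}\exp\Big(-\frac{s_N}2\inf_{\mathcal B_N}T^2\Big).
\end{equation}
In particular, negligible events are also superexponentially unlikely under $\PP$. From \eqref{K} and Lemma~\ref{trial} we also get
\begin{equation}\label{entQ}
\Ent(\QQ|\PP)\le\frac{s_N}2\cE(q)+o(s_N).
\end{equation}

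We turn to the test functions. Let $\kappa=\rho+\Delta(g_1*\rho)$ and $\kappa_\ell=\ell^{-d}\kappa(\cdot/\ell)$. Then $\kappa\in C_c^\infty$, $\int\kappa=1$ and $|\hat\kappa|^2=\psi^2|\hat\rho|^2\le\psi$. Hence, for an $N$-point configuration and a Lipschitz function $u$ that is constant outside a compact set,
\begin{equation}\label{CS}
\Big|\int u*\kappa_\ell\,d\sigma\Big|\le a_NT\,\|\nabla u\|_{L^2}.
\end{equation}
For $f\in\cF$, let $\bar f(x)=\fint_{x+\ell Q_0}f$, which again belongs to $\cF$. Define
\[
Y=\sup_{f\in\cF}\Big[\int_S(f-\bar f*\kappa_\ell)\,d\sigma-a_NH(\bar f)\Big],\qquad
Y_A=\sup_{f\in\cF}\Big|\int_Af\,d\sigma\Big|.
\]
For a fixed smooth $f\in\cF$, cover $\Sigma$ by the cubes $Q_j$ of a grid of mesh $\ell'$, with centers $z_j$, and define
\[
Z_f=\sum_j\ \sup_{\varphi\in\cA(Q_j,\nabla f(z_j))}\int\varphi\,d\Big(\frac\nu N-\mu'\Big).
\]

\begin{lemma}\label{negl}
Let $\ep>0$, and let $A$ be a set at positive distance from $\Sigma$. The events $\{Y>\ep a_N\}$ and $\{Y_A>\ep a_N\}$ are negligible. The event $\{Z_f<(H(f)-\ep)a_N\}$ is negligible for the Poisson process of intensity $N\mu'$.
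\end{lemma}

\begin{proof}
Step 1. We show $\E Y\le o(a_N)$. By Fubini's theorem,
\[
\int_S(f-\bar{\bar f})\,d\sigma=\int_{\R^d}\ell^{-d}\int_{(x+\ell Q_0)\cap S}\big(f-\bar f(x)\big)\,d\sigma\;dx ,
\]
and only $x$ in a bounded set contribute. Rescale the inner integral to $Q_0$. Apply Proposition~\ref{cell} a) with $n=N\ell^d$, $m=\mu_V(x)$ and $\lambda_x(y)=(\mu_\beta\one_S)(x+\ell y)$. The mean slope of $f$ on the cube is $\nabla\bar f(x)$, and $\int\|\lambda_x-\mu_V(x)\|_{L^1(Q_0)}\,dx\to0$ by Lemma~\ref{thermal}. Integrating in $x$ gives
\[
\E\sup_{f\in\cF}\Big[\int_S(f-\bar{\bar f})\,d\sigma-a_NH(\bar f)\Big]\le o(a_N).
\]
By Poincar\'e's inequality, $|\bar{\bar f}-\bar f*\kappa_\ell|\le C\ell^{1-d/2}\|\nabla f\|_{L^2(S')}$ on $S$, where $S'$ is a larger cube. So by Lemma~\ref{noise} a), the remaining term contributes at most $C\ell^{1-d/2}N^{-1/2}=o(a_N)$.

Step 2. Apply Proposition~\ref{cell} b) in each $Q_j$, with $m=\fint_{Q_j}\mu_V$. This gives $\E Z_f\ge(H(f)-o(1))a_N$.

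Adding one point changes $Y$ or $Z_f$ by at most $C\ell'/N$. By \eqref{wu}, a deviation of size $\ep a_N/2$ from the mean has probability at most
\[
2\exp(-c\ep^2Na_N^2/\ell'^2)=2\exp(-c\ep^2s_N\Lambda^{1/2}).
\]
This proves the claims on $Y$ and $Z_f$.

Step 3. On $A$ we have $\mu_\beta\le C(2+|x|)^{-c\theta}$. Summing \eqref{small} over unit cubes gives $\E Y_A\le C\alpha_Ne^{-c\theta}=o(a_N)$; for $d=2$ we use $\log N=\log\theta+\Lambda$. Apply \eqref{wu} with $\omega=\one_A$ and $v=Ce^{-c\theta}$. The exponent, divided by $s_N$, is at least a constant depending on $\ep$ times
\[
\frac{\log(1+a_Ne^{c\theta})}{\theta a_N}.
\]
This is at least $ce^{c\theta/2}/\theta$ if $a_Ne^{c\theta/2}\le1$, and at least $c/a_N$ otherwise. So it tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Step 1: the rate function. For $t\ge0$ let
\[
\Gamma(t)=\sup_{f\in\cF}\big[H(f)+t\,\cD(f)^{1/2}\big].
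\]
Since $h$ is concave and even, $0\le H\le k^*=H(0)$. So $\Gamma$ is finite and convex, and $\Gamma(0)=k^*$. The function $f=(r-|x-x_0|)_+$, supported in a small ball $B\subset\Sigma$, gives $\Gamma(t)\ge k^*+t|B|^{1/2}-C|B|$. Thus $\Gamma(t)>k^*$ for $t>0$, and $\Gamma$ is strictly increasing. It follows that $I_0(\Gamma(t))=t^2/2$, and the stated properties of $I_0$ hold.

Step 2: the lower tail. Take $f=0$ and $q=0$. Then $D_N\ge Z_0$, so \eqref{lower} follows from Lemma~\ref{negl} and \eqref{compare}.

Step 3: the upper bound. Fix $\ep>0$. For $f\in\cF$, let $u$ be the function given by Lemma~\ref{ext} for $\bar f$. Then
\begin{align*}
\int f\,d\sigma={}&\int u*\kappa_\ell\,d\sigma+\int_S(f-\bar f*\kappa_\ell)\,d\sigma\\
&+\int_S(\bar f-u)*\kappa_\ell\,d\sigma+\int_{S^c}(f-u*\kappa_\ell)\,d\sigma .
\end{align*}
The last two integrands belong to $C_\ep\cF$, and $(\bar f-u)*\kappa_\ell$ vanishes on a neighborhood of $\Sigma$ that depends only on $\ep$. So \eqref{CS} and Lemma~\ref{negl} show that, outside a negligible event,
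\[
D_N/a_N\le\sup_{f\in\cF}\big[T(\cD(\bar f)+\ep)^{1/2}+H(\bar f)\big]+3\ep\le\Gamma(T)+\sqrt\ep\,T+3\ep .
\]
Suppose that $\Gamma(t)<k$ and that $\ep$ is small. Outside that event, $D_N\ge ka_N$ forces $T\ge t$. By \eqref{compare}, $\PP(D_N\ge ka_N)\le\exp(-s_N(t^2/2-o(1)))$.

Step 4: the lower bound. Suppose that $\Gamma(t)>k$. By mollification and Lemma~\ref{dual}, there are a smooth $f\in\cF$ and a $q$ as above with
\[
\cE(q)\le t^2,\qquad H(f)+\int fq>k .
\]
Let $\varphi$ be the sum of the optimizers in $Z_f$. Then $|\varphi|\le C\ell'$ and $f+\varphi\in(1+o(1))\cF$. Hence
\[
(1+o(1))D_N\ge\int f\,d(\emp-\mu')+Z_f+a_N\int fq-o(a_N).
\]
Under the law $\QQ$ of Lemma~\ref{trial}, the first term has mean $0$ and variance at most $1/N=o(a_N^2)$. By Lemma~\ref{negl} and the bound $\QQ\le e^{o(s_N)}\mu'^{\otimes N}$, we have $Z_f\ge(H(f)-\ep)a_N$ with $\QQ$-probability tending to one. Thus $\QQ(D_N\ge ka_N)\to1$. We now use \eqref{entQ} and the entropy inequality
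\begin{equation}\label{entineq}
\log\mathbf P(\mathcal B)\ge-\frac{\Ent(\QQ|\mathbf P)+\log2}{\QQ(\mathcal B)} .
\end{equation}
They give $\PP(D_N\ge ka_N)\ge\exp(-s_N(t^2/2+o(1)))$. Steps 1, 3 and 4 prove \eqref{upper}.
\end{proof}

\subsection{The low temperature regime}\label{lowT}

Here $b\in(0,\infty]$, so $a_N=N^{-1/d}$ and $s_N=b_NN$. We set $1/\infty=0$, and constants may depend on $b$. Lemma~\ref{thermal} gives $\|\mu_\beta-\mu_V\|_{BL}=o(a_N)$. Since the rate will be continuous, we may replace $\mu_\beta$ by $\mu_V$ in $D_N$, and we do so. We blow up by $N^{1/d}$, writing
\[
\nu=\sum_i\delta_{x_i/a_N},\qquad m_N(y)=\mu_V(a_Ny),\qquad A'=A/a_N\ \text{ for a set }A .
\]

Let $w=g-g*\rho*\rho$. It is nonnegative, radially nonincreasing, supported in $B(0,1)$, and infinite at $0$. Let $U(\nu)$ be the sum of $w(y-y')$ over unordered pairs of points of $\nu$. Counting pairs in small cells shows that, for bounded $\phi$ supported in a fixed ball,
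\begin{equation}\label{L2}
\|\nu*\phi\|_{L^2}^2\le C\|\phi\|_\infty^2\big(U(\nu)+|\nu|\big).
\end{equation}
For a density $u$ of zero mass on a cube $Q$, let
\[
\|u\|_Q=\sup\Big\{\int u\phi:\int_Q|\nabla\phi|^2\le1\Big\}.
\]
This is the least $L^2$ norm of a field $J$ vanishing outside $Q$ with $-\dv J=u$. Let $\Pi_Q$ be the law of the Poisson process of intensity $1$ on $Q$.

\begin{definition}
A \emph{tile} $\tau$ of density $m$ is the law of a configuration $\nu$ of exactly $m|Q|$ points in a cube $Q$, all at distance at least $\frac12$ from $\partial Q$, with $\Ent(\tau|\Pi_Q)<\infty$. Its \emph{cost} and its \emph{value} at slope $p$ are
\begin{align*}
\se(\tau)&=\frac1{|Q|}\Big(\E\Big[U(\nu)+\frac12\|\nu*\rho-m\|_Q^2\Big]+\frac1b\Ent(\tau|\Pi_Q)\Big),\\
\sv(\tau,p)&=\frac1{|Q|}\,\E\sup_{\varphi\in\cA(Q,p)}\int\varphi\,d(\nu-m).
\end{align*}
A triple $(f,e,v)$, with $f\in\cF$ and nonnegative $e,v\in L^1(\Sigma)$, is \emph{admissible} if for a.e.\ $x\in\Sigma$ there is a tile of density $\mu_V(x)$ with $\se(\tau)\le e(x)$ and $\sv(\tau,\nabla f(x))\ge v(x)$. We define
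\begin{equation}\label{Phi}
\Phi(k)=\inf\Big\{\int_\Sigma e+\frac{t^2}2:\ (f,e,v)\text{ admissible},\ t\ge0,\ \int_\Sigma v+t\,\cD(f)^{1/2}\ge k\Big\}.
\end{equation}
\end{definition}

The value is nonnegative and concave in $p$. Hence, for $|p|\le1$ and $|p'|\le1$,
\begin{equation}\label{conc}
\sv(\tau,(1-\eta)p+\eta p')\ge(1-\eta)\,\sv(\tau,p).
\end{equation}
Dilating a tile of bounded density by $s\in[1,2]$ gives a tile $\tau^s$ of density $ms^{-d}$, with
\begin{equation}\label{dil}
\se(\tau^s)\le\se(\tau)+C(s-1)(1+\se(\tau)),\qquad\sv(\tau^s,p)=s^{1-d}\sv(\tau,p).
\end{equation}
Indeed, $U$ does not increase, and the entropy increases by at most $(s^d-1)|Q|$. With $\rho_s$ in place of $\rho$, the squared norm is multiplied by $s^{2-d}$. The field $\nabla g*(\rho_s-\rho)$ is $O(s-1)$ and supported in $B(0,s/2)$, so \eqref{L2} bounds the effect of returning to $\rho$.

The next lemma turns a small density into particles at small cost. It is proved in Appendix 2.

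\begin{lemma}\label{fill}
Let $Q$ be a cube of side at least $4$, and let $0<\eta\le C$. Let $\nu_0$ be a random configuration in $Q$. Let $\lambda\ge0$ be a random density on $Q$, with integer mass and $\fint_Q\lambda^2\le\eta^2$. There is a random configuration $\xi$ of $|\lambda|$ points of $Q$, at distance at least $\frac12$ from $\partial Q$ and at most $C$ from the support of $\lambda$, such that
\begin{gather*}
\E\|\xi*\rho-\lambda\|_Q^2\le C\eta^{1/2}|Q|,\qquad
\E\sup_{|\nabla\varphi|\le2}\Big|\int\varphi\,d(\xi-\lambda)\Big|\le C\eta^{1/4}|Q|,\\
\E U(\nu_0+\xi)\le\E U(\nu_0)+C\eta\big(|Q|+\E[U(\nu_0)+|\nu_0|]\big),\\
\Ent(\nu_0+\xi|\Pi_Q)\le\Ent(\nu_0|\Pi_Q)+C\eta\big(|Q|+\E|\nu_0|\big).
\end{gather*}
\end{lemma}

Taking $\nu_0=0$ and $\lambda=m$ gives tiles of uniformly bounded cost for all densities $0<m\le\|\mu_V\|_\infty$.

\begin{lemma}\label{Phicont}
The function $\Phi$ is finite, nondecreasing and continuous, and for $k\ge0$
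\[
\frac{(k-1)_+^2}{2\cD^*}\le\Phi(k)\le\Phi(0)+\frac{k^2}{2\cD^*}.
\]
\end{lemma}

\begin{proof}
Monotonicity is clear. Taking $v=0$ gives finiteness and the upper bound. Replacing $\nu$ by $\nu*\rho$ and using \eqref{slack}, we get $\sv(\tau,p)\le m+\sqrt{2\se(\tau)(1-|p|^2)}$. So every competitor in \eqref{Phi} satisfies
\[
k\le1+\Big(2\int e+t^2\Big)^{1/2}\big(|\Sigma|+\cD_{\rm ext}(f)\big)^{1/2}.
\]
Let $\tilde f(x)$ be the infimum of $f(y)+|x-y|$ over $y\in\Sigma^c\cup\eta\mathbf Z^d$. Then $\tilde f=f$ off $\Sigma$, $|\nabla\tilde f|=1$ a.e.\ on $\Sigma$, and $\tilde f\in(1+C\eta)\cF$. Letting $\eta\to0$ shows that $|\Sigma|+\cD_{\rm ext}(f)\le\cD^*$. This proves the lower bound.

For continuity, we show that $\Phi(k+\delta)\le\Phi(k)+C\delta$ for bounded $k$ and small $\delta$. Take a nearly optimal competitor for $k$, and fix a compact set $G\subset\Omega$ of positive volume. If $\cD(f)\ge|G|/16$, it suffices to increase $t$ by $C\delta$. Otherwise we may assume $\int v\le k+1$. Then on half of $G$ we have both $|\nabla f|\le\frac12$ and $v\le C_1:=4(k+1)/|G|$.

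Consider the tile made of $n$ independent uniform points in the unit ball at the center of a cube of side $R=(n/m)^{1/d}$. Testing with $\frac12(R/2-|y|)_+$ shows that its value exceeds $C_1+1$ for a large fixed $n$, uniformly in $m\in\mu_V(G)$ and $|p|\le\frac12$. Its cost is bounded. Use this tile on a subset of volume $\delta$ of that half of $G$.
\end{proof}

We now rewrite the Gibbs measure. Let $\Pi_N$ be the law of the Poisson process of intensity $\exp(-\theta\zeta(a_Ny)/2)$, and let
\[
W_N=U(\nu)+\frac12\cE(\nu*\rho-m_N)+\frac12N^{2/d}\sum_i\zeta(x_i)\ \ge0 .
\]
Expand $\mathcal H_N$ around $\mu_V$. Under $\PP$, the density of $\nu$ with respect to $\Pi_N$ is then proportional to
\[
e^{-b_N(W_N-L_N)}\one_{|\nu|=N},\qquad L_N=\int(g-g*\rho)*m_N\,d\nu .
\]
We have $0\le L_N\le CN$. On $\{W_N\le MN\}$ the measure $\emp$ converges weakly to $\mu_V$, uniformly in the configuration. Since $\mu_V$ is continuous off the null set $\partial\Sigma$, the ratio $L_N/N$ converges there uniformly to a constant. The event $\{W_N>MN\}$ has total weight at most $e^{-b_N(M-C)N}$, and $M$ is arbitrary. So Theorem~\ref{T2} follows from Lemma~\ref{Phicont} once we show that
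\[
\Phi_N(k):=-\frac1{b_NN}\log\int e^{-b_NW_N}\one_{\{|\nu|=N,\ D_N\ge ka_N\}}\,d\Pi_N
\]
converges to $\Phi(k)$ for every $k\ge0$. This is the content of the next two propositions.

\begin{proposition}\label{limsup}
$\limsup_N\Phi_N(k)\le\Phi(k)$.
\end{proposition}

\begin{proof}
By continuity of $\Phi$, it suffices to consider a competitor with $\int v+t\cD(f)^{1/2}>k$. We may assume that $f$ is smooth. To see this, replace $f$ by $(1-\eta)f*\rho_r$, use \eqref{conc} where $|\nabla f*\rho_r-\nabla f|\le\eta$, and set $v=0$ elsewhere; take $\eta$ and then $r$ small. By Lemma~\ref{dual}, choose $q\in C_c(\Omega)$ of zero mass with $\cE(q)\le t^2$ and $\int v+\int fq>k$.

Step 1: the configuration. Fix $\ep>0$. At each Lebesgue point of $e$ and $v$ in $\Omega$ that carries a tile, dilate this tile slightly, using \eqref{dil}. Vitali's covering theorem then gives finitely many disjoint closed cubes $Q_j\subset\Omega$, slopes $p_j$, and tiles $\tau_j$ of densities $m_j$, such that
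\begin{gather*}
m_j<\mu_V\le m_j+\ep\quad\text{and}\quad|\nabla f-p_j|\le\ep\quad\text{on }Q_j,\qquad\Big|\Sigma\setminus\bigcup_jQ_j\Big|\le\ep,\\
\sum_j|Q_j|\,\se(\tau_j)\le\int e+\ep,\qquad\sum_j|Q_j|\,\sv(\tau_j,p_j)\ge\int v-\ep .
\end{gather*}
Pack each $Q_j'$, up to volume $o(N)$, with independent translated copies of $\tau_j$. Let $\nu_0$ be their union. Let $\tilde m$ equal $m_j$ on the copies of $\tau_j$ and $0$ elsewhere.

Add up the optimal fields of the copies, and call the result $J_N(x)$, as a function of $x=a_Ny$. Then $\nu_0*\rho-\tilde m=-a_N\dv_xJ_N$. By the law of large numbers there is a piecewise constant field $\bar J$ such that $\int\phi\cdot J_N\to\int\phi\cdot\bar J$ in mean, for each $\phi\in L^2$. Choose $\tilde J\in C_c^\infty(\Omega)$ with $\|\tilde J-\bar J\|_{L^2}\le\ep$, and set
\[
\lambda(y)=m_N(y)-\tilde m(y)+a_N(q+\dv\tilde J)(a_Ny).
\]
For large $N$ this is nonnegative, has mass $N-|\nu_0|$, and satisfies $\fint_{S'}\lambda^2\le C\ep$, where $S'=S/a_N$. Let $\xi$ be given by Lemma~\ref{fill} in $S'$, and let $\QQ$ be the law of $\nu=\nu_0+\xi$.

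Step 2: the cost. We have
\[
\nu*\rho-m_N=-a_N\dv_x\big(J_N-\tilde J+\nabla g*q\big)+(\xi*\rho-\lambda).
\]
Also,
\[
\E\|J_N-\tilde J+\nabla g*q\|_{L^2}^2=\E\|J_N\|_{L^2}^2-\|\bar J\|_{L^2}^2+\|\bar J-\tilde J+\nabla g*q\|_{L^2}^2+o(1).
\]
Hence $N^{-1}\E\,\cE(\nu*\rho-m_N)\le\E\|J_N\|_{L^2}^2+t^2+o_\ep(1)$. Different copies do not interact through $w$. Only points of $\xi$ can leave $\Sigma'$, and they stay within distance $C$ of it, where $N^{2/d}\zeta\le C$. For the entropy we use
\[
\Ent(\QQ|\Pi_N)=\Ent(\QQ|\Pi_{S'})-N|S|+N\int e^{-\theta\zeta/2}+\frac\theta2\E\sum_i\zeta(x_i).
\]
Here $\int e^{-\theta\zeta/2}\to|\Sigma|$. Moreover $\Ent(\nu_0|\Pi_{S'})$ is the sum of the entropies of the copies plus the uncovered volume of $S'$. Lemma~\ref{fill} now gives
\begin{equation}\label{cost}
\frac1N\Big(\E_\QQ W_N+\frac1{b_N}\Ent(\QQ|\Pi_N)\Big)\le\int e+\frac{t^2}2+o_\ep(1).
\end{equation}

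Step 3: the distance. Let $\varphi$ be the sum of the optimal test functions of the copies, rescaled to the variable $x$ with the same gradient. Then $|\varphi|=O(a_N)$ and $f+\varphi\in(1+C\ep)\cF$. We compute $a_N^{-1}\int(f+\varphi)\,d(\emp-\mu_V)$ by splitting $\nu-m_N$ into three parts.
\begin{itemize}
\item The part $\nu_0-\tilde m$ contributes $\sum_j|Q_j|\sv(\tau_j,p_j)+\int\nabla f\cdot\bar J+o(1)$ in probability, by the law of large numbers and the smoothness of $f$.
\item The part $a_N(q+\dv\tilde J)$ contributes $\int fq-\int\nabla f\cdot\tilde J+o(1)$.
\item The part $\xi-\lambda$ contributes $o_\ep(1)$ in mean, by Lemma~\ref{fill}.
\end{itemize}
Thus $\mathcal B=\{D_N\ge ka_N\}$ has $\QQ$-probability $1-o_\ep(1)$. Apply the Gibbs variational principle to $\QQ$ conditioned on $\mathcal B$. Since $W_N\ge0$, and the conditioned law has entropy at most $(\Ent(\QQ|\Pi_N)+\log2)/\QQ(\mathcal B)$, the result follows from \eqref{cost}.
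\end{proof}

\begin{proposition}\label{liminf}
$\liminf_N\Phi_N(k)\ge\Phi(k)$.
\end{proposition}

\begin{proof}
We pass to a subsequence realizing the limit inferior, which is finite by Proposition~\ref{limsup}. For a large $M$ we may restrict the integral in $\Phi_N(k)$ to $\{W_N\le MN\}$. Write $\sigma=\emp-\mu_V$.

Step 1: macroscopic limits. To each configuration attach a maximizer $f_N\in\cF$ for $D_N$, the field
\[
G_N(x)=\big(\nabla g*(\nu*\rho-m_N)\big)(x/a_N),
\]
and the measure $\gamma_N=(\nu*\rho)^2(x/a_N)\,dx$. We have $\|G_N\|_{L^2}^2=N^{-1}\cE(\nu*\rho-m_N)\le2M$, and $|\gamma_N|\le C$ by \eqref{L2}. So these triples lie in a compact metrizable space, for the locally uniform, weak $L^2$ and vague topologies. Cover this space by finitely many balls, with radius tending slowly to $0$, and keep the ball of largest weight. Along a further subsequence we obtain events on which $(f_N,G_N,\gamma_N)$ converges uniformly to a deterministic triple $(f,G,\gamma)$. Let $\QQ$ be the normalized restriction of $e^{-b_NW_N}\Pi_N$ to these events. Then
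\begin{equation}\label{gibbs}
\Phi_N(k)=\frac1N\Big(\E_\QQ W_N+\frac1{b_N}\Ent(\QQ|\Pi_N)\Big)+o(1).
\end{equation}

Let $\varphi$ be Lipschitz and constant outside a compact set. Replacing $\nu$ by $\nu*\rho_\eta$, and applying \eqref{L2} to $\nabla g*(\rho_\eta-\rho)$, we get
\begin{equation}\label{B}
a_N^{-1}\Big|\int\varphi\,d\sigma\Big|\le\eta\|\nabla\varphi\|_\infty+C_\eta\|\nabla\varphi\|_{L^2}\qquad(0<\eta\le1).
\end{equation}
For fixed smooth $\varphi$, we have $a_N^{-1}\int\varphi\,d\sigma\to\int\nabla\varphi\cdot G$. By \eqref{B}, the same holds for fixed Lipschitz $\varphi$.

Step 2: good cubes. Fix $\ep>0$ and consider a grid of mesh $\delta$. Put $G^j=\fint_{Q_j}G$. Call a cube $Q_j\subset\Omega$ \emph{good} if
\begin{itemize}
\item it is flat for $f$, in the sense of Lemma~\ref{flat};
\item on it, $\mu_V\ge\sqrt\ep$ and $\mu_V$ oscillates by at most $\ep$;
\item $\fint_{Q_j}|G-G^j|^2\le\ep^4$;
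\item the closed inner layer of width $3\ep\delta$ along $\partial Q_j$ has $\gamma$-measure at most $\sqrt\ep\,|Q_j|$.
\end{itemize}
Averaging over translates of the grid shows that, for some translate, the layers have total $\gamma$-measure at most $C\ep$. So for small $\delta$, and this translate, the good cubes cover $\Sigma$ up to volume $o_\ep(1)$. From now on $j$ ranges over good cubes, and $\varphi_j=\chi_j(f_N-A_j)$.

Take $u$ admissible for $\cD(f)$ with $\int|\nabla u|^2\le\cD(f)+\ep$. Take a cutoff $\chi$ equal to $1$ near $\Sigma$, supported where $u=f$, whose support exceeds $\Sigma$ by volume at most $\ep$. Then
\[
f_N=u+\sum_j\varphi_j+(1-\chi)(f_N-u)+\Big[\Big(\chi-\sum_j\chi_j\Big)(f_N-f)-\sum_j\chi_j(f-A_j)\Big].
\]
The third term is bounded and vanishes near $\Sigma$. Its integral against $\sigma$ is $O(N^{-2/d})$, because $W_N\le MN$. For large $N$, the gradient of the bracket is bounded by a constant independent of $\ep$, and its $L^2$ norm is $o_\ep(1)$. So Step 1 gives
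\begin{equation}\label{value}
k\le\cD(f)^{1/2}\|G\|_{L^2}+a_N^{-1}\sum_j\int\varphi_j\,d\sigma+o_\ep(1).
\end{equation}

Step 3: from cubes to tiles. Choose $m_j$ such that $m_j|Q_j'|$ is an integer and $\mu_V+\ep\le m_j\le\mu_V+3\ep$ on $Q_j$. Let $\nu_j$ consist of the points of $\nu$ in $Q_j'$ at distance at least $2\ep\delta/a_N$ from its boundary. Let $\omega_j$ be a cutoff supported in $Q_j'$, equal to $1$ at distance at least $\ep\delta/a_N$ from the boundary, with $|\nabla\omega_j|\le Ca_N/(\ep\delta)$. On $Q_j'$ define
\[
c_j=-\fint_{Q_j'}\omega_j(\nu*\rho-m_N),\qquad
\lambda_j=\omega_j\,(\nu*\rho)-\nu_j*\rho+m_j-\omega_jm_N+c_j .
\]
In the variable $x$ we have $\nu*\rho-m_N=-a_N\dv(G_N-G^j)$. Integrating by parts gives $|c_j|\le C\ep a_N/\delta$ for large $N$. Hence $\lambda_j\ge0$. Its mass is $m_j|Q_j'|-|\nu_j|$, and the conditions on good cubes give $\fint\lambda_j^2\le C\sqrt\ep$. Let $\xi_j$ be given by Lemma~\ref{fill}. The law $\tau_j$ of $\nu_j+\xi_j$ is a tile of density $m_j$, and
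\begin{equation}\label{tilecharge}
(\nu_j+\xi_j)*\rho-m_j=\big[\omega_j(\nu*\rho-m_N)+c_j\big]+(\xi_j*\rho-\lambda_j).
\end{equation}

Test the bracket against a function $\phi$ of zero mean. In the variable $x$, the result is $a_N$ times
\[
\int_{Q_j}\omega_j\nabla\phi\cdot(G_N-G^j)+\int_{Q_j}\phi\,\nabla\omega_j\cdot(G_N-G^j).
\]
By Rellich's theorem we may replace $G_N$ by $G$ in the second integral, uniformly over $\|\nabla\phi\|_{L^2}\le1$. By Poincar\'e's inequality, that integral is then at most $C\ep^{-1}\|G-G^j\|_{L^2(Q_j)}\le C\ep|Q_j|^{1/2}$. Consequently, for large $N$,
\[
N^{-1/2}\big\|\omega_j(\nu*\rho-m_N)+c_j\big\|_{Q_j'}\le\|G_N-G\|_{L^2(Q_j)}+C\ep|Q_j|^{1/2}.
\]
We also have $\|G_N-G\|_{L^2}^2=\|G_N\|_{L^2}^2-\|G\|_{L^2}^2+o(1)$ and $\sum_jU(\nu_j)\le U(\nu)$. The process $\Pi_N$ has intensity $1$ on $\Sigma'$, so superadditivity of relative entropy gives
\[
\sum_j\Ent(\nu_j|\Pi_{Q_j'})\le\Ent(\QQ|\Pi_N)+C\ep N .
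\]
Combining these facts with \eqref{gibbs}, \eqref{tilecharge} and Lemma~\ref{fill}, we obtain
\begin{equation}\label{c1}
\sum_j|Q_j|\,\se(\tau_j)+\frac12\|G\|_{L^2}^2\le\Phi_N(k)+o_\ep(1).
\end{equation}
On the blown-up support of $\chi_j$ we have $\nu_j+\xi_j-m_j=(\nu-m_N)+c_j+(\xi_j-\lambda_j)$. We use \eqref{cut}, the bound on $c_j$, the bound $|\varphi_j|\le2\ep^2\delta$, and Lemma~\ref{fill}. Then the expectation of \eqref{value} becomes
\begin{equation}\label{c2}
k\le\cD(f)^{1/2}\|G\|_{L^2}+(1+C\ep)\sum_j|Q_j|\,\sv(\tau_j,p_j')+o_\ep(1).
\end{equation}

Step 4: an admissible triple. Let $\tilde f=(1-\sqrt\ep)f/(1+C\ep)$, with the constant of \eqref{cut}. At a point $x\in Q_j$ with $|\nabla f(x)-p_j|\le\sqrt\ep$, use $\tau_j$ dilated to density $\mu_V(x)$. The dilation factor is $1+O(\sqrt\ep)$. By \eqref{conc} and \eqref{dil}, the value of this tile at slope $\nabla\tilde f(x)$ is at least $(1-C\sqrt\ep)\sv(\tau_j,p_j')$. By flatness, such points fill all but a fraction $\ep$ of each $Q_j$. On the rest of $\Sigma$, which has volume $o_\ep(1)$, use tiles of bounded cost and set $v=0$. Taking $t=\|G\|_{L^2}$, we deduce from \eqref{c1} and \eqref{c2} that
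\[
\Phi(k-o_\ep(1))\le\Phi_N(k)+o_\ep(1).
\]
The continuity of $\Phi$ concludes the proof of the proposition, and of Theorem~\ref{T2}.
\end{proof}

\section{Appendix 1}

In this appendix we prove Proposition~\ref{cell}.

\begin{proof}
Step 1: reduction to $\lambda=m=1$. The Poisson processes can be coupled so that
\[
\sigma_n^\lambda-\sigma_n^m=\sigma_n^{(\lambda-m)_+}-\sigma_n^{(m-\lambda)_+}.
\]
By \eqref{small}, replacing $\lambda$ by $m$ therefore costs at most $C\|\lambda-m\|_{L^1}^{1/2}$. Next, $\sigma_n^m$ has the law of $m\sigma_{nm}^1$, and $m\alpha_{nm}\sim m^{1-1/d}\alpha_n$ uniformly for $m\in[\eta,M]$. For $m\le\eta$, all terms are $O(\sqrt\eta)$ by \eqref{small}. So we may take $\lambda=m=1$, and we write $\sigma=\sigma_n^1$. Part b) now follows from Lemma~\ref{hn}. Under the assumptions of a), the same lemma gives $h_{n\delta^d}\le h+o(1)$ for each fixed $\delta$.

Step 2: a local bound. The $1$-Lipschitz functions on $Q_0$ with zero mean form a compact set $\mathcal L$ for uniform convergence. Fix $f_0\in\mathcal L$ and $\ep>0$. Apply Lemma~\ref{flat} to $f_0$, with $1/\delta$ an integer. If $f\in\mathcal L$ and $|f-f_0|\le\ep^2\delta$, then
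\[
f=\sum_j\chi_j(f-A_j)+\Big(1-\sum_j\chi_j\Big)(f-f_0)+f_1,
\]
where the sums run over flat cubes and $f_1$ does not depend on $f$. The integral of $f_1$ against $\sigma$ has mean zero. The middle term has bounded $W^{1,\infty}$ norm and vanishes outside a fixed set of volume $C\ep$. So \eqref{small} bounds its contribution by $C\sqrt\ep\,\alpha_n$. By \eqref{cut} and scaling, the first term contributes at most
\[
(1+C\ep)\sum_j\delta^{d+1}\alpha_{n\delta^d}\,h_{n\delta^d}(p_j').
\]
We have $\delta\alpha_{n\delta^d}\sim\alpha_n$. Since $h$ is nonnegative, uniformly continuous and concave, Jensen's inequality yields
\[
\E\sup_{f\in\mathcal L,\ |f-f_0|\le\ep^2\delta}\frac1{\alpha_n}\int f\,d\sigma\le h\Big(\int_{Q_0}\nabla f_0\Big)+o_\ep(1),
\]
where the error term does not depend on $f_0$.

Step 3: compactness. The mean slope $\int_{Q_0}\nabla f$ is a boundary integral of $f$, so it varies by $O(\ep^2)$ on the neighborhood of Step 2. Cover $\mathcal L$ by finitely many such neighborhoods. The supremum of $\int f\,d\sigma$ over each of them has variance at most $C/n=o(\alpha_n^2)$. So the maximum over the neighborhoods and the expectation can be exchanged, up to an error $o(\alpha_n)$. This proves a).

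Step 4: the constant $h(0)$. By a), $\E\sup_{f\in\mathcal L}\int f\,d\sigma\le\alpha_n(h(0)+o(1))$. Given the number $j$ of points, this supremum is $j/n$ times the distance $W_1$ between $j$ independent uniform points and Lebesgue measure. The expectation of that distance is at least $c\alpha_j$, by \cite{AKT} if $d=2$, and by testing with the distance to the points if $d\ge3$. Thus $h(0)>0$. Conversely, $\alpha_nh_n(0)\le\E\sup_{f\in\mathcal L}\int f\,d\sigma+Cn^{-1/2}$. For $d\ge3$ this identifies $h(0)$ as the matching constant, since changing the number of points by $O(\sqrt n)$ changes $W_1$ by $O(n^{-1/2})$.
\end{proof}

\section{Appendix 2}

In this appendix we prove Lemma~\ref{fill}.

\begin{proof}
We work conditionally on $(\nu_0,\lambda)$. Let $R$ be the side of $Q$, and let $B=|\lambda|\le\eta|Q|$. Use Lemma~\ref{snake} to cut $Q$ into sets $A_1,\dots,A_B$ of unit $\lambda$-mass. Let $\Theta$ be the homothety of $Q$ onto the concentric cube of side $R-2$. Draw independent points $y_i\sim\lambda\one_{A_i}$ and $z_i\sim\rho$, and let $\xi=\sum_i\delta_{\Theta y_i+z_i}$. Its points have the required location. Its mean is $\lambda'=(\Theta_\#\lambda)*\rho$, and $\|\lambda'\|_{L^2}\le C\|\lambda\|_{L^2}$.

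Step 1: the field. The density $\lambda'*\rho$ is an average of images of $\lambda$ under maps $y\mapsto\Theta y+z$, which move points a bounded distance inside $Q$. Integrating along these displacements gives $\|\lambda'*\rho-\lambda\|_Q\le C\|\lambda\|_{L^2}$. The flow along a segment gives
\[
\|\rho(\cdot-y)-\rho(\cdot-y')\|_Q^2\le C|y-y'|
\]
whenever $y,y'$ are at distance at least $\frac12$ from $\partial Q$ and $|y-y'|\ge1$; for closer points the left side is bounded. By independence,
\[
\E\|(\xi-\lambda')*\rho\|_Q^2\le C\sum_i(1+\diam A_i)\le C(B+RB^{1-1/d})\le C\eta^{1/2}|Q| .
\]
This proves the first estimate. The second follows from it, because for $|\nabla\varphi|\le2$,
\[
\Big|\int\varphi\,d(\xi-\lambda)\Big|\le B+2|Q|^{1/2}\|\xi*\rho-\lambda\|_Q .
\]

Step 2: the pair energy. We have $\E U(\xi)\le\frac12\|w\|_{L^1}\|\lambda'\|_{L^2}^2\le C\eta|Q|$. The expected interaction of $\xi$ with $\nu_0$ is $\int(\nu_0*w*\rho)\,d\Theta_\#\lambda$. The kernel $w*\rho$ is bounded with compact support. By \eqref{L2}, this interaction is at most $C\eta|Q|^{1/2}(U(\nu_0)+|\nu_0|)^{1/2}$, which gives the third estimate.

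Step 3: the entropy. Let $\Pi^s$ be the law of the Poisson process of intensity $s$ on $Q$. The conditional law of $\xi$ has density at most $e^{\eta|Q|}\prod_{y\in\xi}(\lambda'(y)/\eta)$ with respect to $\Pi^\eta$. Its relative entropy is therefore at most
\[
\eta|Q|+\int\lambda'\log(\lambda'/\eta)\le\eta|Q|+\eta^{-1}\|\lambda'\|_{L^2}^2\le C\eta|Q| .
\]
The superposition of independent samples of $\Pi^1$ and $\Pi^\eta$ has law $\Pi^{1+\eta}$. The chain rule, convexity and the data processing inequality thus give
\[
\Ent(\nu_0+\xi|\Pi^{1+\eta})\le\Ent(\nu_0|\Pi^1)+C\eta|Q| .
\]
Changing the reference measure from $\Pi^{1+\eta}$ to $\Pi^1=\Pi_Q$ adds $\E|\nu_0+\xi|\log(1+\eta)-\eta|Q|$. This proves the last estimate.
\end{proof}

\end{document}
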